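\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=22mm,vmargin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cav}{Caveat}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ber{\operatorname{Ber}}
\newcommand\gr{\operatorname{gr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\U{\mathrm{U}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathbb{M}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\n{\mathfrak{n}}
\newcommand\p{\mathfrak{p}}
\newcommand\q{\mathfrak{q}}
\newcommand\fu{\mathfrak{u}}
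\newcommand\EE{\mathcal{E}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathbf{L}}
\newcommand\rt{\mathrm{t}}
\newcommand\rb{\mathrm{b}}
\newcommand\rc{\mathrm{c}}

\title{Filtered theta lifting for real unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theta lift of a discrete series representation of $\U(p,q)$ is filtered by polynomial degree in the Fock model. We determine this filtration for every target group $\U(r,s)$. The lift is isomorphic to a cohomologically induced representation as a filtered module, and its associated graded module is computed by the moment maps, with no higher Tor. This refines a theorem of Ichino and extends, for these representations, results known in the stable range. For $r+s\ge p+q$ we also treat all tempered representations, and all weakly fair $A_\q(\lambda)$ in an explicit range.
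\end{abstract}

\section{Introduction}

Consider the dual pair $(G,G')=(\U(p,q),\U(r,s))$, and put $n=p+q$ and $m=r+s$. Howe's theta correspondence \cite{howe} attaches to an irreducible representation $\pi$ of $G$ a representation $\theta_{r,s}(\pi)$ of $G'$, which is irreducible or zero. For $m\ge n$ and a sufficiently regular discrete series representation $\pi$, Li \cite{li} identified it with a module $A_\q(\lambda)$ in the good range. Ichino \cite{i1} proved that every nonzero theta lift of a discrete series representation is an explicit $A_\q(\lambda)$ in the weakly fair range, and he later treated tempered representations \cite{i2}. His proofs are global and assume Arthur's multiplicity formula.

These theorems give the isomorphism class of the lift, but the lift has more structure. The Fock model of the Weil representation is the space of polynomials on a vector space $X$. If $\mu$ is the lowest $K$-type of $\pi$, then $\theta_{r,s}(\pi)$ is a quotient of $\Hom_K(\mu,\C[X])$, so it is filtered by degree. We call this the \emph{Fock filtration}. The moment maps $\p\leftarrow X\rightarrow\p'$ give a surjection
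\begin{equation}\label{eq:surj}
 (\C[X]\otimes_{\C[\p]}\gr\pi^\vee)^K\longrightarrow\gr\theta_{r,s}(\pi),
\end{equation}
where a twist by a character is suppressed. Maps of this kind underlie the study of associated cycles of theta lifts. In the stable range $\min(r,s)\ge n$, where $X\to\p$ is flat, Loke--Ma \cite{lm} proved bijectivity for unitary representations, following Nishiyama--Zhu \cite{nz}. Outside this range flatness can fail. There, Barbasch--Ma--Sun--Zhu \cite{bmsz} obtain an upper bound for associated cycles, and equality for the lifts that construct unipotent representations.

We determine the Fock filtration for all discrete series representations and all $(r,s)$. A short form of the main result (Theorem \ref{t:main}) is as follows.

\begin{thm}\label{t:intro}
Let $\pi$ be a discrete series representation of $\U(p,q)$ with $\theta_{r,s}(\pi)\ne0$. Filter $\pi^\vee$ by applying $U(\g)$ to its lowest $K$-type.
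\begin{enumerate}
\item There is an isomorphism $\theta_{r,s}(\pi)\cong A_\q(\lambda)$, with $\q$ and $\lambda$ as in \cite{i1}, which carries the Fock filtration to a shift of the standard filtration of $A_\q(\lambda)$.
\item The map \eqref{eq:surj} is bijective, and $\Tor_i^{\C[\p]}(\C[X],\gr\pi^\vee)^K=0$ for all $i>0$.
\end{enumerate}
\end{thm}

The standard filtration is the one behind Blattner's formula (see \S\ref{ss:std}). Thus we obtain the multiplicity of each $K'$-type of the lift in each Fock degree (Corollary \ref{c:blattner}). Forgetting the filtrations recovers the main theorem of \cite{i1}, by a local argument which does not use Arthur's classification. For $m\ge n$, Theorem \ref{t:main} applies to the full theta lift of every tempered representation and of many nontempered unitary representations.

\begin{cav}
We do not treat all unitary representations. For $m\ge n$ we impose the inequality \eqref{eq:range}, which always holds for tempered representations but cannot be omitted in general (Remark \ref{r:sharp}). For $m<n$ we treat only discrete series representations.
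\end{cav}

In \S\ref{s:theta} and \S\ref{s:reps} we set up filtered versions of theta lifting and cohomological induction, and \S\ref{s:main} contains the main theorem. In \S\ref{s:graded} we study associated graded modules, and in \S\ref{s:proof} we prove the theorem.

The key step is proved in \S\ref{s:stable}. The Tor groups above are cohomology groups on a quotient of $X$ by a parabolic subgroup of $K$. An open part of this quotient is the conormal bundle of a closed $K'$-orbit in a partial flag variety of $G'$. A weight estimate shows that the complement contributes nothing. The same complex then computes Tor groups, which lie in nonpositive degrees, and sheaf cohomology, which lies in nonnegative degrees. Hence it is concentrated in degree zero.

The use of weights to discard an unstable locus comes from Teleman \cite{tel}; see McGerty--Nevins \cite{mn} for differential operators. Iterated theta lifts were used to construct modules $A_\q(\lambda)$ by Paul--Trapa \cite{pt}, and we use them to prove a vanishing theorem (Proposition \ref{p:van}). For discrete series representations, that proposition also follows from the Hodge theory of Davis--Vilonen \cite{dv}.

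\subsection*{Notation}
Representations are $(\g,K)$-modules, with $K$ complexified. Half-integral powers of determinants are understood on double covers. Complexes are indexed cohomologically, and $H^i(C[k])=H^{i+k}(C)$. For a space $\mathfrak f$ spanned by root vectors, $\rho(\mathfrak f)$ is half the sum of its roots.

\section{Local theta lifting}\label{s:theta}

\subsection{Graded spaces}
A graded space is a finite-dimensional complex vector space $W=W_+\oplus W_-$. Its signature is $(\dim W_+,\dim W_-)$. Put
\[
 \sigma(W)=\dim W_+-\dim W_-,\qquad \Ber W=\det W_+\otimes(\det W_-)^{-1},
\]
and let $\Pi W$ be $W$ with the two summands exchanged. Write $\mathfrak{gl}(W)=\fk(W)\oplus\p(W)$ for the decomposition into even and odd maps, and put $K(W)=\GL(W_+)\times\GL(W_-)$. If $W$ has signature $(p,q)$, these are the complexified Cartan decomposition and maximal compact subgroup of $\U(p,q)$. We omit $W$ when it is clear. The trace form identifies $S(\p)$ with $\C[\p]$.

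\subsection{Filtrations}
A filtration of a $(\g,K)$-module $M$ is increasing, exhaustive, bounded below and $K$-stable, and satisfies $\p F_kM\subset F_{k+2}M$. Then $\gr M$ is a $K$-equivariant graded $\C[\p]$-module, where linear forms have degree $2$.

Let $\h=(\h\cap\fk)\oplus(\h\cap\p)$ be a subalgebra, and let $J\subset K$ be a reductive subgroup with $\operatorname{Lie}J\subset\h$. We write
\[
 C(\h,J;M)=\bigl(\textstyle\bigwedge^\bullet(\h/\operatorname{Lie}J)\otimes M\bigr)^J
\]
for the relative homology complex, placed in nonpositive degrees. It is filtered by giving $\h\cap\fk$ degree $0$ and $\h\cap\p$ degree $2$.

A filtered quasi-isomorphism is a filtered map which is a quasi-isomorphism on $\gr$. Suppose that $\gr C$ has cohomology only in degree $i$. Then so has $C$, we have $\gr H^i(C)=H^i(\gr C)$, and truncation connects $C$ to $H^i(C)[-i]$ by filtered quasi-isomorphisms. We use this fact repeatedly.

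\subsection{Theta lifts}
Let $W$ be the standard representation of $G$ and $V$ the \emph{dual} of the standard representation of $G'$. They have signatures $(p,q)$ and $(r,s)$. Objects attached to $V$ carry a prime. Put
\[
 X=\Hom(W,V)_{\mathrm{even}}\oplus\Hom(V,W)_{\mathrm{odd}}.
\]
The moment maps send $(x,y)\in X$ to $yx\in\p$ and $xy\in\p'$.

We use the splitting of \cite[\S4.1]{i1}, which depends on integers $m_0\equiv m$ and $n_0\equiv n$ modulo $2$. We twist all representations of $G$ by $\det^{-m_0/2}$ and all representations of $G'$ by $\det^{-n_0/2}$. The Fock model $\omega$, filtered by degree, then satisfies
\[
 \gr\omega=\C[X]\otimes\kappa,\qquad
 \kappa=(\Ber W)^{\sigma(V)/2}\otimes(\Ber V)^{-\sigma(W)/2}.
\]
Here $\p$ and $\p'$ act through the moment maps \cite{howe}, up to nonzero constants which play no role.

For an irreducible representation $\pi$ of $G$, put $\Theta_i(\pi)=H_i(\g,K;\omega\otimes\pi^\vee)$. Thus $\Theta(\pi)=\Theta_0(\pi)$ is the full theta lift, and $\theta_{r,s}(\pi)$ is its unique irreducible quotient if it is nonzero. A filtration of $\pi^\vee$ induces one on each $\Theta_i(\pi)$, which we call the Fock filtration. If $F_{2k}\pi^\vee=U_k(\g)\mu^\vee$, then $F_k\Theta(\pi)$ is the image of $F_k\omega\otimes\mu^\vee$, as in the introduction.

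For a complex $\EE$ of equivariant graded $\C[\p]$-modules, put
\[
 \vartheta(\EE)=\vartheta_{W,V}(\EE)=\bigl(\C[X]\otimes\kappa\otimes^{L}_{\C[\p]}\EE\bigr)^K.
\]
This functor preserves the property of having cohomology only in degrees $\le0$. By the Koszul resolution,
\begin{equation}\label{eq:grtheta}
 \gr C(\g,K;\omega\otimes\pi^\vee)\simeq\vartheta(\gr\pi^\vee).
\end{equation}

\section{Representations of real unitary groups}\label{s:reps}

\subsection{Cohomologically induced representations}
Let $0=W_0\subset W_1\subset\dots\subset W_e=W$ be a flag of graded subspaces. Let $(p_i,q_i)$ be the signature of $W_i/W_{i-1}$, and put $n_i=p_i+q_i$. Its stabilizer is a $\theta$-stable parabolic subalgebra $\q=\fl\oplus\fu$. Let $Q_K$ be its stabilizer in $K$, with Levi factor $K_L$, and put $S=\dim(\fu\cap\fk)$.

A \emph{datum} is a sequence $D=(Z_1,\dots,Z_e)$ with the following properties.
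\begin{itemize}
\item Each $Z_i$ is a unitary character of $\U(p_i,q_i)$ or an irreducible unitary principal series representation of $\U(1,1)$.
\item If the center of $\U(p_i,q_i)$ acts on $Z_i$ with weight $n_i\lambda_i$, then $\lambda_1\ge\dots\ge\lambda_e$.
\item With $Z=Z_1\boxtimes\dots\boxtimes Z_e$, the module $Z\otimes\C_{-\rho(\fu)}$ has the parity of the cover of $G$ under consideration.
\end{itemize}
Put $\pi(D)=\mathcal L_S(Z\otimes\C_{-\rho(\fu)})$, with $\mathcal L_S$ as in \cite[Chapter V]{kv}. We use three known facts.
\begin{enumerate}
\item If all $Z_i$ are characters, then $\pi(D)=A_\q(\lambda-\rho(\fu))$ is weakly fair. It is irreducible or zero \cite{mat,trapa}.
\item If all $n_i=1$ and the $\lambda_i$ are distinct, then $\pi(D)$ is the discrete series representation with Harish-Chandra parameter $\lambda$. Its lowest $K$-type has highest weight $\lambda+\rho(\fu\cap\p)-\rho(\fu\cap\fk)$.
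\item Every irreducible tempered representation is $\pi(D)$ for a datum in which every character has $n_i=1$. This is the construction of standard modules by cohomological induction \cite[Chapter XI]{kv}.
\end{enumerate}

\subsection{The standard filtration}\label{ss:std}
Filter $Z_i^\vee$ by letting $F_{2k}$ be $U_k$ applied to the sum of its lowest $K$-types. The Hecke algebra $R=U(\g)\otimes_{U(\fk)}\C[K]$ is filtered so that $\gr R=\C[\p]\otimes\C[K]$. Put
\[
 Z^\sharp=Z^\vee\otimes\C_{-\rho(\fu)},\qquad
 \LL(D)=C(\q,K_L;R\otimes Z^\sharp)[-S],
\]
where $\fu$ acts trivially on $Z^\sharp$. This filtered complex computes the derived Bernstein functors.

The module $H^0\LL(D)$ is the twist of $\pi(D)$ by the automorphism $A\mapsto-{}^tA$ of $\g$. It is therefore $\pi(D)^\vee$ when $\pi(D)$ is irreducible. For $G'$ we form the complex with a flag in $V$. Since $V$ is dual to the standard representation, $H^0\LL(D')$ is then $\pi(D')$ itself. In both cases we call the induced filtration \emph{standard}.

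\section{Statement of the main theorem}\label{s:main}

\subsection{Setup}
Let $D$ be a datum for $G$, and define $j$ by $\lambda_j>0\ge\lambda_{j+1}$. Let $(p_\rt,q_\rt)$ and $(p_\rb,q_\rb)$ be the signatures of $W_\rt=W_j$ and $W_\rb=W/W_j$. Put
\begin{gather*}
 (r_\rc,s_\rc)=(r-p_\rt-q_\rb,\ s-q_\rt-p_\rb),\\
 d=\sum_i n_i|\lambda_i|-\sigma(W_\rt)\sigma(W_\rb)-\tfrac12(r-s)\bigl(\sigma(W_\rt)-\sigma(W_\rb)\bigr).
\end{gather*}
Write $\Pi Z_i$ for $Z_i$ regarded as a representation of $\U(q_i,p_i)$. If $r_\rc,s_\rc\ge0$, then
\[
 D'=(Z_1,\dots,Z_j,\mathbf 1_{\U(r_\rc,s_\rc)},\Pi Z_{j+1},\dots,\Pi Z_e)
\]
is a datum for $G'$. The middle term is omitted if $m=n$.

\subsection{Explicit description of the filtered lifts}

\begin{thm}\label{t:main}
Assume that $\pi=\pi(D)$ is irreducible, and give $\pi^\vee$ the standard filtration.
\begin{enumerate}
\item Let $m\ge n$, and assume that
\begin{equation}\label{eq:range}
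 n_i\le 2|\lambda_i|+m-n\quad\text{whenever $Z_i$ is a character.}
\end{equation}
If $r_\rc<0$ or $s_\rc<0$, then $\vartheta(\gr\pi^\vee)=0$ and all $\Theta_i(\pi)$ vanish. Otherwise $\Theta_i(\pi)=0$ for $i>0$,
\[
 \vartheta(\gr\pi^\vee)\simeq\gr\Theta(\pi),
\]
and there is an isomorphism $\Theta(\pi)\cong\pi(D')$ carrying $F_{k+d}\Theta(\pi)$ onto $F_k\pi(D')$ for all $k$.

\item Let $m<n$, and let $\pi$ be a discrete series representation. Put $k=n-m$. Form $D''$ from $D$ by deleting the terms with $|\lambda_i|\le\frac{k-1}2$ and applying $\Pi$ to the remaining terms with $\lambda_i<0$. Let $(p_\rc,q_\rc)$ be the total signature of the deleted terms. If $D''$ does not have total signature $(r,s)$, then $\vartheta(\gr\pi^\vee)=0$ and all $\Theta_i(\pi)$ vanish. Otherwise $\Theta_i(\pi)=0$ for $i\ne i_0=p_\rc q_\rc$,
\[
 \vartheta(\gr\pi^\vee)\simeq\gr\Theta_{i_0}(\pi)[i_0],
\]
and $\Theta_{i_0}(\pi)$ is isomorphic to the discrete series representation $\pi(D'')$ as a filtered module, up to a shift.
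\end{enumerate}
\end{thm}

If $n_i=1$, then $2|\lambda_i|+m-n$ is odd. So \eqref{eq:range} holds for every tempered $\pi$ when $m\ge n$. If all $Z_i$ are characters, then $\pi(D')$ is irreducible or zero, and hence $\Theta(\pi)=\theta_{r,s}(\pi)$. Finally, the standard filtration of a discrete series representation is generated by its lowest $K$-type (Proposition \ref{p:van}). Thus Theorem \ref{t:main} implies Theorem \ref{t:intro}.

\begin{cor}\label{c:blattner}
In Theorem \ref{t:main}(1), assume that all $Z_i$ are characters and $r_\rc,s_\rc\ge0$. Let $\fu'$ and $\lambda'$ be attached to $D'$, and put $\mu'=\lambda'+\rho(\fu'\cap\p')-\rho(\fu'\cap\fk')$. Let $P_k(\gamma)$ be the number of ways to write $\gamma$ as an unordered sum of $k$ roots of $\fu'\cap\p'$. Then the $K'$-type with highest weight $\nu$ occurs in $\gr_{d+2k}\theta_{r,s}(\pi)$ with multiplicity
\[
 \sum_{w\in W(K')}\operatorname{sgn}(w)\,P_k\bigl(w(\nu+\rho'_c)-\rho'_c-\mu'\bigr).
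\]
Here $\rho_c'$ is the half sum of a system of positive compact roots containing those of $\fu'\cap\fk'$.
\end{cor}

\begin{proof}
Apply Bott's theorem to the description \eqref{eq:grL} of $\gr\pi(D')$. There is no higher cohomology, by Proposition \ref{p:van}.
\end{proof}

\begin{rem}\label{r:sharp}
Condition \eqref{eq:range} cannot be omitted. Let $\pi$ be the trivial representation of $\U(1,1)$, and let $(r,s)=(2,0)$. Then $\omega$ has a discrete series summand with the infinitesimal character of $\pi$. Hence $\Theta_1(\pi)\ne0$.
\end{rem}

\section{Associated graded modules}\label{s:graded}

\subsection{Induction}
Let $\EE_i$ be a finitely generated equivariant graded $\C[\p(W_i/W_{i-1})]$-module on which the scalars act by a character. Put
\begin{gather*}
 \EE^\sharp=\C[\q\cap\p]\otimes_{\C[\fl\cap\p]}(\EE_1\boxtimes\dots\boxtimes\EE_e)\otimes\C_{\rho(\fu\cap\fk)-\rho(\fu\cap\p)},\\
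 \Ind(\EE_1,\dots,\EE_e)=R\!\Ind_{Q_K}^K\EE^\sharp,
\end{gather*}
where $R\!\Ind$ is derived induction of algebraic representations. This complex of $\C[\p]$-modules has cohomology only in degrees $\ge0$. The definition extends to complexes $\EE_i$, and it is transitive in the flag. We write $\Ind(D)$ when $\EE_i=\gr Z_i^\vee$.

Let $M$ be a filtered $(\g,K)$-module. The complex $\gr C(\q,K_L;M\otimes Z^\sharp)$ computes the $(\q\cap\fk,K_L)$-homology of the Koszul complex of $\q\cap\p$. Poincar\'e duality for $\fu\cap\fk$ converts this homology into rational cohomology of $Q_K$, with a shift by $S$ and a twist by $2\rho(\fu\cap\fk)$. Hence
\begin{equation}\label{eq:grC}
 \gr C(\q,K_L;M\otimes Z^\sharp)[-S]\simeq R\Gamma\bigl(Q_K,\gr M\otimes^L_{\C[\p]}\EE^\sharp\bigr).
\end{equation}
For $M=R$, this gives
\begin{equation}\label{eq:grL}
 \gr\LL(D)\simeq\Ind(D).
\end{equation}

\subsection{Bounds}
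Let $\EE$ be a module as above for a graded space $W$. Consider the highest weights $(\nu^+;\nu^-)$ of the duals of the $K$-types in $\Tor_\bullet^{\C[\p]}(\C,\EE)$. We write
\begin{align*}
 \EE\ge a&\quad\text{if all entries of every $\nu^\pm$ are at least $a+\tfrac12(\pm\sigma(W)-1)$,}\\
 \EE\le b&\quad\text{if all entries of every $\nu^\pm$ are at most $b-\tfrac12(\pm\sigma(W)-1)$.}
\end{align*}
The modules $\EE_i=\gr Z_i^\vee$ are of three kinds.
\begin{itemize}
\item[(A)] If $Z_i$ is a character, then the Tor groups are $\bigwedge^\bullet\p\otimes\det^{-\lambda_i}$. So $\EE_i\ge\lambda_i-\frac{n_i-1}2$ and $\EE_i\le\lambda_i+\frac{n_i-1}2$.
\item[(B)] If $Z_i$ is a principal series representation with one lowest $K$-type, then $\EE_i=\C[\p]/(z_+z_-)\otimes\det^{-\lambda_i}$, where $z_\pm$ are the two coordinates on $\p$. So $\EE_i\ge\lambda_i+\frac12$ and $\EE_i\le\lambda_i-\frac12$.
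\item[(C)] If $Z_i$ has two lowest $K$-types, then $\EE_i$ is the sum of the modules $\Ind(\det^{-\lambda_i},\det^{-\lambda_i})$ for the two graded flags. So $\EE_i\ge\lambda_i$ and $\EE_i\le\lambda_i$.
\end{itemize}

\subsection{The stable locus}
For an open subset $Y\subset X$ stable under $Q_K\times K'$, put
\[
 \mathbf\Gamma(Y)=R\Gamma\bigl(Q_K,R\Gamma(Y,\OO)\otimes\kappa\otimes^L_{\C[\p]}\EE^\sharp\bigr).
\]
By Frobenius reciprocity and the projection formula, $\mathbf\Gamma(X)=\vartheta(\Ind(\EE_1,\dots,\EE_e))$. For $0\le j\le j'\le e$, let $X^{j,j'}$ be the set of $(x,y)$ such that $x$ is injective on $W_j$ and $y$ maps $V$ onto $W/W_{j'}$. The following proposition, in which $m$ and $n$ are arbitrary, is proved in \S\ref{s:stable}.

\begin{prop}\label{p:key}
Put $\ell=\frac12(m-n+1)$. Assume that $\EE_i\ge a_i$ with $a_i>-\ell$ for $i\le j$, and that $\EE_i\le b_i$ with $b_i<\ell$ for $i>j'$. Then the restriction $\mathbf\Gamma(X)\to\mathbf\Gamma(X^{j,j'})$ is a quasi-isomorphism.

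Both sides vanish unless $V\cong W_j\oplus V_\rc\oplus\Pi(W/W_{j'})$ for some graded space $V_\rc$. In that case, up to a shift of the grading, they are quasi-isomorphic to
\[
 \Ind\bigl(\EE_1,\dots,\EE_j,\ \vartheta_{W_{j'}/W_j,V_\rc}(\Ind(\EE_{j+1},\dots,\EE_{j'})),\ \Pi\EE_{j'+1},\dots,\Pi\EE_e\bigr).
\]
\end{prop}

When $j=j'$, the middle term is the trivial module $\C$, supported at the origin of $\p(V_\rc)$.

\subsection{A vanishing theorem}

\begin{prop}\label{p:van}
For every datum $D$, the complex $\Ind(D)$ is concentrated in degree $0$. Hence $\gr H^0\LL(D)\simeq\Ind(D)$. If $\pi(D)$ is a discrete series representation, then this module is generated by its lowest graded piece, which is the lowest $K$-type of $H^0\LL(D)$.
\end{prop}

\begin{proof}
Call a sequence of modules \emph{good} if its induction has cohomology only in degrees $\le0$. We must show that $D$ is good.

Suppose that a sequence contains a character of dimension $k=n_{i_0}$ and parameter $\lambda_{i_0}=c$. Suppose also that all earlier terms are $\ge c-\frac{k-1}2$ and all later terms are $\le c+\frac{k-1}2$. Delete this character and apply $\Pi$ to the later terms. Twist by a power of $\det$ so that $c=0$. Proposition \ref{p:key}, with $\ell=\frac{k+1}2$ and $j=j'=i_0-1$, shows that the induction of the original sequence is $\vartheta$ of the induction of the shorter one. So the original sequence is good if the shorter one is. We call this step \emph{deletion}.

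We argue by induction on $n$. By transitivity, terms of type (C) can be replaced by pairs of characters. If $D$ contains a character, choose one with $n_i$ maximal. Since the $\lambda_i$ are weakly decreasing, the bounds in (A) and (B) allow us to delete it. The result is again a datum, so $D$ is good.

Otherwise all terms have type (B). Put $c=\lambda_e$. The module $\EE_e$ has the character $\det^{-c}$ as a quotient. The kernel is the sum of the two modules induced from characters with parameters $(c+\frac12,c-\frac12)$. It suffices to treat the three sequences obtained by replacing $\EE_e$ with these pieces. The terms $\EE_1,\dots,\EE_{e-1}$ are all $\ge c+\frac12$. Hence one or two deletions at the right end reduce each of these sequences to $(\EE_1,\dots,\EE_{e-1})$, which is good by induction.

Now let $\pi(D)$ be a discrete series representation, and let $D^\flat$ be obtained by deleting its last term. By induction, $\Ind(D^\flat)$ is generated by a single $K$-type $\tau$. Hence $\Ind(D)=\vartheta(\Ind(D^\flat))$ is a quotient of $(\C[X]\otimes\kappa\otimes\tau)^K$, formed for the relevant dual pair. This module is generated in one degree. Indeed, $\C[X]$ is spanned by products of $K$-harmonics and polynomials in $xy$, and each $K$-type occurs in the harmonics in only one degree \cite{howe}. The piece of $\Ind(D)$ of degree $0$ is the lowest $K$-type, by the Borel--Weil theorem. It is nonzero, so it generates.
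\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By Proposition \ref{p:van}, we have $\gr\pi^\vee\simeq\Ind(D)$. Put $\ell=\frac12(m-n+1)$.

\subsection{The case $m<n$}
Here $\ell=-\frac{k-1}2$. Choose $j\le j'$ so that the indices $j<i\le j'$ are those with $|\lambda_i|\le\frac{k-1}2$. Then Proposition \ref{p:key} applies.

The parameters with $j<i\le j'$ are distinct elements of $\Z+\frac{k-1}2$, so $j'-j\le k$. On the other hand, $\dim V_\rc=j'-j-k$. Thus $\vartheta(\gr\pi^\vee)=0$ unless $V_\rc=0$, that is, unless $D''$ has signature $(r,s)$.

If $V_\rc=0$, the middle terms define a discrete series representation $\pi_\rc$ of $\U(p_\rc,q_\rc)$ with the infinitesimal character of the trivial representation. The middle term in Proposition \ref{p:key} is computed by the complex $(\bigwedge^\bullet\p_\rc\otimes\gr\pi_\rc^\vee)^{K_\rc}$. This complex is one-dimensional and lies in degree $-p_\rc q_\rc$ \cite[II.5]{bw}. Hence
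\[
 \vartheta(\gr\pi^\vee)\simeq\Ind(D'')[i_0]
\]
up to a shift of the grading. By \eqref{eq:grtheta} and Proposition \ref{p:van}, only $\Theta_{i_0}(\pi)$ is nonzero, and $\gr\Theta_{i_0}(\pi)\cong\gr\pi(D'')$.

In particular, $\Theta_{i_0}(\pi)$ has the same $K'$-types as $\pi(D'')$. A discrete series representation is determined among irreducible representations by its lowest $K'$-type \cite{vogan}. So $\pi(D'')$ is a subquotient of $\Theta_{i_0}(\pi)$, and the two modules are isomorphic. Both filtrations are generated by the lowest $K'$-type, so they agree up to a shift. This proves part (2).

\subsection{The graded statement for $m\ge n$}
From now on, assume that $m\ge n$ and that \eqref{eq:range} holds. By (A), (B) and (C), Proposition \ref{p:key} applies with $j'=j$. If $r_\rc<0$ or $s_\rc<0$, it gives $\vartheta(\gr\pi^\vee)=0$, and we are done.

Otherwise it gives $\vartheta(\gr\pi^\vee)\simeq\Ind(D')$ up to a shift of the grading. This complex is concentrated in degree $0$. By \eqref{eq:grtheta}, we obtain $\Theta_i(\pi)=0$ for $i>0$ and $\vartheta(\gr\pi^\vee)\simeq\gr\Theta(\pi)$. It remains to construct the filtered isomorphism.

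We may replace $\pi^\vee$ by $\LL(D)$ in $C(\g,K;\omega\otimes\pi^\vee)$. The natural map $C(\g,K;\omega\otimes R)\to\omega$ is a filtered quasi-isomorphism, because $\gr R=\C[\p]\otimes\C[K]$. Hence $\Theta(\pi)$, with its Fock filtration, is $H^0$ of
\[
 \mathbf C=C(\q,K_L;\omega\otimes Z^\sharp)[-S].
\]
By \eqref{eq:grC}, $\gr\mathbf C\simeq\mathbf\Gamma(X)$. We will localize $\mathbf C$ and $\LL(D')$ and compare the results.

\subsection{A model of the Weil representation}
Choose a graded splitting $W=W_\rt\oplus W_\rb$ compatible with $\fl$. Put
\[
 H=\GL(W_\rt)\times\GL(W_\rb),\qquad \n=\Hom(W_\rb,W_\rt),\qquad c=\dim(\n\cap\fk).
\]
Then $\q=\q_H\ltimes\n$, where $\q_H=\fl\oplus\fu_H$ is a parabolic subalgebra of $\h=\operatorname{Lie}H$. Put
\[
 \M=\Hom(W_\rt,V)\oplus\Hom(V,W_\rb),\qquad
 \M^\theta=\{(x,y)\in\M\mid x\text{ even},\ y\text{ odd}\}.
\]

For a smooth closed subvariety $Y$ of a smooth variety, let $\delta_Y$ be the local cohomology sheaf along $Y$, twisted by half-densities of the ambient variety. Its \emph{order filtration} has $F_{2k}\delta_Y$ equal to the subsheaf killed by the $(k+1)$-st power of the ideal of $Y$.

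The Weyl algebra acting on $\omega$ is the ring of differential operators on $\M$. The vacuum is killed by the linear forms vanishing on $\M^\theta$ and by the constant vector fields along $\M^\theta$. Thus
\[
 \omega=\Gamma(\M,\delta_{\M^\theta}).
\]
In this model $\g'$ and $\h$ act by Lie derivatives, and $\n$ acts by multiplication by the entries of $yx$. The conormal bundle of $\M^\theta$ is $X$.

We compare the two filtrations. Let $w$ denote the weight under the cocharacter $t\mapsto(t,t^{-1})$ of the center of $H$. The coordinates on $\M^\theta$ have $w=1$, and the conormal coordinates have $w=-1$. So the degree of a monomial on $X$ is $w$ plus twice its conormal degree. Also $\n$ has $w=2$, while $\kappa\otimes Z^\sharp$ has
\[
 w=\tfrac12(r-s)\bigl(\sigma(W_\rt)-\sigma(W_\rb)\bigr)-\sum_in_i|\lambda_i|-\dim\n=-d-2c.
\]
Here we used $\dim\n-2c=-\sigma(W_\rt)\sigma(W_\rb)$. Elements of $\mathbf C$ have total weight $0$. It follows that the Fock filtration of $\mathbf C$ is obtained as follows: use the order filtration on $\omega$, give $\n\cap\p$ degree $0$ and $\n\cap\fk$ degree $-2$, and add $d+2c$ to all degrees. We use these degrees on $\n$ in the next lemma.

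\subsection{Localization}
Let $U\subset\M$ be the open set where $x$ is injective and $y$ is surjective. The map $\varpi(x,y)=(\operatorname{im}x,\ker y)$ makes $U$ an $H$-torsor over a product $P$ of two Grassmannians. Put
\[
 U_0=\{(x,y)\in U\mid yx=0\},\qquad U_0^\theta=U_0\cap\M^\theta.
\]
Since $r_\rc,s_\rc\ge0$, the set $U_0^\theta$ is nonempty, and it is one $K'$-orbit. Let $\delta_0$ be the sheaf $\delta_{U_0^\theta}$ on $U_0$.

Fix a base point in $U_0^\theta$. Then $U_0=\GL(V)/N'$ with $N'=\GL(V_\rc)\ltimes\exp\fu_0'$. Here $V_\rc=\ker y/\operatorname{im}x$, and $\fu_0'$ is the nilradical of the stabilizer of the flag $\operatorname{im}x\subset\ker y$. The base point identifies $H$ with the other two factors of the Levi subgroup, reversing the parity of $W_\rb$. Under this identification, the parabolic subalgebra attached to $D'$ is $\q'=\q_H\ltimes\n'$, where $\n'=\operatorname{Lie}N'$.

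Let $\varpi':\GL(V)\to U_0\to P$ be the composite map, and put $c'=\dim(\fu_0'\cap\fk')$. Both $\varpi$ and $\varpi'$ are affine. The Hecke algebra of $G'$ is $\Gamma(\GL(V),\delta_{K'})$, with the order filtration.

\begin{lem}\label{l:sheaves}
There are filtered quasi-isomorphisms of complexes of sheaves on $P$, compatible with the actions of $(\g',K')$ and $(\h,K\cap H)$:
\begin{align*}
 C\bigl(\n,1;\varpi_*(\delta_{\M^\theta}|_U)\bigr)\otimes\C_{-\rho(\n)}&\simeq\varpi_*\delta_0[c],\\
 C\bigl(\n',K(V_\rc);\varpi'_*\delta_{K'}\otimes\C_{-\rho(\fu'_0)}\bigr)&\simeq\varpi_*\delta_0[c'].
\end{align*}
The right-hand sides carry the order filtration, with degrees lowered by $2c$ in the first line.
\end{lem}

\begin{proof}
The map $(x,y)\mapsto yx$ is smooth on $U$. It is equivariant for the linear involutions whose fixed loci are $\M^\theta$ and $\Hom(W_\rt,W_\rb)_{\mathrm{odd}}$. Near $U_0^\theta$ we may therefore choose \'etale coordinates $(\alpha,\beta,\gamma,\epsilon)$ such that $\alpha$ and $\beta$ are the odd and even entries of $yx$, and $\M^\theta=\{\beta=\gamma=0\}$. Then
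\[
 \delta_{\M^\theta}=\OO(\alpha,\epsilon)[\partial_\beta,\partial_\gamma].
\]

The first complex is the Koszul complex of $(\alpha,\beta)$, which computes the inverse image on $U_0$. The $\alpha$ form a regular sequence. Each of the $c$ functions $\beta$ acts surjectively and lowers the order by one, and their common kernel consists of the sections without $\partial_\beta$. These statements also hold on $\gr$. The homology is thus $\OO(\epsilon)[\partial_\gamma]=\delta_0$, in degree $-c$ and with the stated filtration. The conormal bundle of $U_0$ is trivial with fiber $\n$. So the factor $\C_{-\rho(\n)}$ converts half-densities on $U$ into half-densities on $U_0$.

The second complex is the relative de Rham complex computing the direct image of $\delta_{K'/K(V_\rc)}$ along $\GL(V)/K(V_\rc)\to U_0$. On supports, this map is $K'/K(V_\rc)\to U_0^\theta$, whose fibers are affine spaces of dimension $c'$. The direct image is therefore the $\mathcal D$-module of delta functions along $U_0^\theta$, in degree $-c'$. Direct images preserve densities, and the canonical bundle of $U_0$ is induced from $2\rho(\fu_0')$. So the factor $\C_{-\rho(\fu_0')}$ again produces half-densities.

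To identify the filtration in the second line, pass to $\gr$. The subspace $\n'\cap\p'$ gives a regular sequence in $\C[\p']$, and $\exp(\fu_0'\cap\fk')$ acts freely on $K'$. Hence the graded complex has homology only in degree $-c'$, where it is a line bundle on the conormal bundle of $U_0^\theta$, generated in filtration degree $0$. The induced filtration is thus generated by a line bundle on $U_0^\theta$, and it is the order filtration.
\end{proof}

\subsection{Completion of the proof}
Consider the filtered complexes of $K'$-equivariant quasi-coherent sheaves on $P$
\begin{align*}
 \mathcal C&=C\bigl(\q,K_L;\varpi_*(\delta_{\M^\theta}|_U)\otimes Z^\sharp\bigr)[-S],\\
 \mathcal C'&=C\bigl(\q',K_L\times K(V_\rc);\varpi'_*\delta_{K'}\otimes Z^\vee\otimes\C_{-\rho(\fu')}\bigr)[-S'].
\end{align*}
Both carry compatible actions of $\g'$. We filter $\mathcal C$ by the rule found above for $\mathbf C$.

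Since $\GL(V)$ and $\varpi'$ are affine, $R\Gamma(P,\mathcal C')=\LL(D')$ as filtered complexes. Restriction from $\M$ to $U$ gives a filtered map $\mathbf C\to R\Gamma(P,\mathcal C)$. The part of $X$ lying over $U$ is $X^{j,j}$. So the associated graded map is $\mathbf\Gamma(X)\to\mathbf\Gamma(X^{j,j})$, which is a quasi-isomorphism by Proposition \ref{p:key}.

Finally, $S-c=S'-c'=\dim(\fu_H\cap\fk)$. By Lemma \ref{l:sheaves}, both $\mathcal C$ and $\mathcal C'$ are filtered quasi-isomorphic to
\[
 C\bigl(\q_H,K_L;\varpi_*\delta_0\otimes Z^\vee\otimes\C_{-\rho(\fu_H)}\bigr)[c-S].
\]
For $\mathcal C$ the filtration degrees are raised by $(d+2c)-2c=d$, and for $\mathcal C'$ they are unchanged. Taking $H^0$ gives an isomorphism of $(\g',K')$-modules $\Theta(\pi)\cong\pi(D')$ which carries $F_{k+d}$ onto $F_k$. This proves Theorem \ref{t:main}, assuming Proposition \ref{p:key}.

\section{Restriction to the stable locus}\label{s:stable}

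This section proves Proposition \ref{p:key}, without using Proposition \ref{p:van} or \S\ref{s:proof}. Let $X^\circ\subset X$ be the open set where $x|_{W_1}$ is injective. Put $\bar W=W/W_1$, and let $(\bar p,\bar q)$ be its signature.

\subsection{A weight estimate}

\begin{lem}\label{l:weights}
If $\EE_1\ge a$ with $a>-\frac12(m-n+1)$, then $\mathbf\Gamma(X)\to\mathbf\Gamma(X^\circ)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The complement of $X^\circ$ is $\Delta_+\cup\Delta_-$, where $\Delta_\pm$ is the locus on which $x$ is not injective on $W_{1,\pm}$. By Mayer--Vietoris, it suffices to show that the version of $\mathbf\Gamma(X)$ with supports in $\Delta_+$, $\Delta_-$ or $\Delta_+\cap\Delta_-$ vanishes. By symmetry we consider $\Delta_+$ and $\Delta_+\cap\Delta_-$, and we may assume that $p_1>0$. We show that $\Gamma_1=\GL(W_{1,+})$ has no invariants in any term of a complex computing this cohomology.

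Let $A$ be the total local cohomology of $\C[\Hom(W_{1,+},V_+)]$ along the noninjective maps. We claim that every highest weight $\alpha$ of $\Gamma_1$ in $A$ satisfies
\begin{equation}\label{eq:bott}
 \alpha_{p_1}\le p_1-r-1.
\end{equation}
If $p_1>r$, then $A$ is the whole polynomial ring and $\alpha_{p_1}=0$. If $p_1\le r$, the injective maps form a $\Gamma_1$-torsor over a Grassmannian. The $\alpha$-multiplicity space of the cohomology of this torsor is the cohomology of the Schur functor $S_\alpha$ of the dual tautological bundle. By Bott's theorem, it is $S_\alpha(V_+^*)$ in degree $0$ if $\alpha_{p_1}\ge0$, and it is zero if $p_1-r\le\alpha_{p_1}<0$. By the Cauchy formula, restriction from the polynomial ring is an isomorphism on these isotypic components. This proves \eqref{eq:bott}.

The $\C[\p]$-module $\EE^\sharp$ has a finite $K_L$-equivariant free resolution. Up to its twisting character, the generators lie in
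\[
 \textstyle\bigwedge^\bullet(\fu\cap\p)\otimes\bigotimes_i\Tor_\bullet(\C,\EE_i).
\]
Cohomology of $Q_K$ is computed by tensoring with $\bigwedge^\bullet(\fu\cap\fk)^*$ and taking $K_L$-invariants. So it suffices to show that $\Gamma_1$ has no invariants in $A\otimes B$, where $B$ is the tensor product of all the remaining factors. Each entry of a $\Gamma_1$-weight of these factors has the following upper bound:
\[
\begin{array}{l|l}
 \text{factor}&\text{upper bound}\\ \hline
 \text{functions of the other coordinates on }X\text{, or their local cohomology}&0\\
 \bigwedge^\bullet(\fu\cap\fk)^*\text{, and }\Tor_\bullet(\C,\EE_i)\text{ for }i>1&0\\
 \bigwedge^\bullet(\fu\cap\p)&\bar q\\
 \Tor_\bullet(\C,\EE_1)&-a-\frac12(p_1-q_1-1)\\
 \kappa\otimes\C_{\rho(\fu\cap\fk)-\rho(\fu\cap\p)}&\frac12(r-s+\bar p-\bar q)
\end{array}
\]
A highest weight in $A\otimes B$ is a highest weight of $A$ plus a weight of $B$. By \eqref{eq:bott}, its last entry is at most
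\[
 p_1-r-1+\bar q-a-\tfrac12(p_1-q_1-1)+\tfrac12(r-s+\bar p-\bar q)=-a-\tfrac12(m-n+1)<0.
\]
Hence there are no invariants.
\end{proof}

\subsection{Inductive step}
If $V$ has no graded subspace of signature $(p_1,q_1)$, then $X^\circ$ is empty. Otherwise fix such a subspace $V_1$, and put $\bar V=V/V_1$. Objects attached to $(\bar W,\bar V)$ and $\EE_2,\dots,\EE_e$ carry a bar.

Let $X^1\subset X^\circ$ be the locus where $yxW_1\subset W_1$. A point of $X^1$ induces maps $\bar x:\bar W\to V/xW_1$ and $\bar y:V/xW_1\to\bar W$. It thus determines a $\bar K'$-orbit in $\bar X$, which we call its reduction.

\begin{lem}\label{l:reduction}
Let $Y\subset X^\circ$ and $\bar Y\subset\bar X$ be stable open subsets. Assume that $Y\cap X^1$ consists of the points whose reduction lies in $\bar Y$. Then
\[
 \mathbf\Gamma(Y)\simeq\Ind\bigl(\EE_1,\bar{\mathbf\Gamma}(\bar Y)\bigr)
\]
up to a shift of the grading, compatibly with restriction to smaller open subsets.
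\end{lem}

\begin{proof}
Let $\q_1$ and $\q_1'$ be the stabilizers of $W_1$ and $V_1$. The module $\EE^\sharp$ is the pullback of $\EE_1\boxtimes\bar\EE^\sharp$ along $\q_1\cap\p\to\p(W_1)\times\p(\bar W)$, twisted by
\[
 \gamma=(\Ber W_1)^{\sigma(\bar W)/2}\otimes(\Ber\bar W)^{-\sigma(W_1)/2}.
\]
On $X^\circ$, the condition $yx\in\q_1$ says that the map $xW_1\to\bar W$ induced by $y$ is zero. These are independent linear equations in $y$. Hence $\mathbf\Gamma(Y)$ is the $Q_K$-cohomology of the derived pullback of $\EE_1\boxtimes\bar\EE^\sharp$ to $Y\cap X^1$, twisted by $\kappa\otimes\gamma$.

A point of $X^1$ with $xW_1=V_1$ gives $(\bar x,\bar y)\in\bar X$ and $\xi=xy\in\q_1'\cap\p'$, where $\xi$ induces $\bar x\bar y$ on $\bar V$. Conversely, such a triple determines the graded space $\bar W\times_{\bar V}V$. It also determines the maps $x$, the second projection, and $y=(\bar y,\xi)$. An identification of this space with $W$, compatible with the projections to $\bar W$, is unique up to the kernel $N$ of $Q_K\to\bar Q_K$. Therefore $X^1$ is an $N$-torsor over
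\begin{equation}\label{eq:base}
 K'\times^{Q'_{1,K}}\bigl((\q_1'\cap\p')\times_{\p(\bar V)}\bar X\bigr),
\end{equation}
where $Q'_{1,K}$ is the stabilizer of $V_1$ in $K'$. Taking $N$-cohomology descends to \eqref{eq:base}.

The isomorphism $x:W_1\to V_1$ carries $yx|_{W_1}$ to $\xi|_{V_1}$. So $\EE_1$ descends to its pullback from $\p(V_1)$. The same isomorphism identifies $\Ber W_1$ with $\Ber V_1$, and comparing exponents gives
\[
 \kappa\otimes\gamma=\bar\kappa\otimes(\Ber V_1)^{\sigma(\bar V)/2}\otimes(\Ber\bar V)^{-\sigma(V_1)/2}.
\]
The last two factors form the twist in the definition of $\Ind$ for $V_1\subset V$. The map $\q_1'\cap\p'\to\p(V_1)\times\p(\bar V)$ is linear and surjective, so flat base change gives the asserted formula.

To compare the gradings, compose the dilation of $X$ by $t$ with the scalar on $W_1$ that keeps $x|_{W_1}$ fixed. This dilates $\bar X$ by $t$ and $\xi$ by $t^2$. The scalars on $W_1$ act on $\EE_1\otimes\kappa\otimes\gamma$ by a character, so the gradings differ by a shift.
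\end{proof}

\subsection{Proof of Proposition \ref{p:key}}
We use induction on $j+e-j'$. If $j=0$ and $j'=e$, there is nothing to prove.

Suppose that $j\ge1$. By Lemma \ref{l:weights}, we may replace $X$ by $X^\circ$. If $X^\circ$ is empty, both sides vanish. Otherwise apply Lemma \ref{l:reduction} to the pairs $(X^\circ,\bar X)$ and $(X^{j,j'},\bar X^{j-1,j'-1})$. It identifies our restriction map with $\Ind(\EE_1,-)$ applied to
\[
 \bar{\mathbf\Gamma}(\bar X)\longrightarrow\bar{\mathbf\Gamma}(\bar X^{j-1,j'-1}).
\]
Since $\dim\bar V-\dim\bar W=m-n$, the induction hypothesis applies to this map. Transitivity of $\Ind$ gives the result.

Suppose that $j=0$ and $j'<e$. Replace $(W,V,x,y)$ by $(W^*,\Pi V^*,{}^ty,{}^tx)$, and replace the flag by its annihilator. This preserves $\kappa$, $\vartheta$ and $\Ind$, and reverses the order of the terms. It turns the bound $\le b$ into $\ge-b$, and it exchanges the injectivity and surjectivity conditions. We are then in the previous case. This proves Proposition \ref{p:key}, and with it Theorem \ref{t:main}. \qed

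\begin{thebibliography}{99}

\bibitem{bmsz} D.~Barbasch, J.-J.~Ma, B.~Sun and C.-B.~Zhu, \emph{Special unipotent representations of real classical groups: construction and unitarity}, arXiv:1712.05552.

\bibitem{bw} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{dv} D.~Davis and K.~Vilonen, \emph{Unitary representations of real groups and localization theory for Hodge modules}, arXiv:2309.13215.

\bibitem{howe} R.~Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem{i1} A.~Ichino, \emph{Theta lifting for discrete series representations of real unitary groups}, arXiv:2002.09148.

\bibitem{i2} A.~Ichino, \emph{Theta lifting for tempered representations of real unitary groups}, arXiv:2008.06174.

\bibitem{kv} A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

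\bibitem{li} J.-S.~Li, \emph{Theta lifting for unitary representations with nonzero cohomology}, Duke Math. J. \textbf{61} (1990).

\bibitem{lm} H.~Y.~Loke and J.-J.~Ma, \emph{Invariants and $K$-spectrums of local theta lifts}, Compos. Math. \textbf{151} (2015).

\bibitem{mat} H.~Matumoto, \emph{On the representations of $\U(m,n)$ unitarily induced from derived functor modules}, Compos. Math. \textbf{100} (1996).

\bibitem{mn} K.~McGerty and T.~Nevins, \emph{Compatibility of $t$-structures for quantum symplectic resolutions}, Duke Math. J. \textbf{165} (2016).

\bibitem{nz} K.~Nishiyama and C.-B.~Zhu, \emph{Theta lifting of unitary lowest weight modules and their associated cycles}, Duke Math. J. \textbf{125} (2004).

\bibitem{pt} A.~Paul and P.~Trapa, \emph{One-dimensional representations of $\U(p,q)$ and the Howe correspondence}, J. Funct. Anal. \textbf{195} (2002).

\bibitem{tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

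\bibitem{trapa} P.~Trapa, \emph{Annihilators and associated varieties of $A_\q(\lambda)$ modules for $\U(p,q)$}, Compos. Math. \textbf{129} (2001).

\bibitem{vogan} D.~A.~Vogan, \emph{The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. \textbf{109} (1979).

\end{thebibliography}

\end{document}
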